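# Exact transition probabilities of the multi-species ASEP on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracy and Widom expressed the transition probabilities of the multi-species asymmetric simple exclusion process on ℤ as contour integrals with recursively defined amplitudes. We prove such a formula on a ring, for any number of species, any asymmetry and any initial state. It gives the joint law of the configuration and the currents of all species. We also solve the recursion, obtaining nested integrals whose integrands are explicit scalar products. The Tracy–Widom theorem is the large-ring limit, and the Liu–Saenz–Wang theorem is the one-species case.

## 1. Introduction

In the multi-species ASEP each site carries a label in $\{0,\dots,M\}$, where $0$ means empty. Adjacent labels $(a,b)$ are interchanged at rate $p$ if $a>b$, and at rate $q=1-p$ if $a<b$. We assume $0<p\le1$; the case $p=0$ follows by reflection. Put $\varepsilon(\xi)=p/\xi+q\xi-1$. Every $\oint$ includes a factor $1/2\pi i$ for each variable.

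For $N$ particles on $\mathbb Z$, Tracy and Widom [TW] proved that the probability of going from positions $y$ to positions $x$ in time $t$ is

$$\sum_{\sigma\in S_N}\oint A_\sigma(\xi)\prod_{j=1}^N\xi_j^{\,x_{\sigma^{-1}(j)}-y_j-1}e^{t\varepsilon(\xi_j)}\,d\xi. \tag{1}$$

The contours are small circles. The amplitude $A_\sigma$ is a recursively defined matrix, indexed by the final and initial orders of the species.

**Best previous results.**

- *Several species on $\mathbb Z$.* Lee [L] wrote $A_\sigma$ as a product of $R$-matrices. Lee and Raimbekov [LR] factorized its entries for four special initial orders, and Kuan [K] treated $q$-exchangeable initial laws. Building on Borodin and Wheeler [BW], de Gier, Mead and Wheeler [GMW] gave a general formula whose integrand contains vertex-model partition functions. They also gave an explicit nested integral for $M=2$, $q=0$.
- *One species on a ring.* Liu, Saenz and Wang [LSW] gave the transition probability as a sum of contour integrals over the affine symmetric group, extending the $q=0$ formula of Baik and Liu [BL].
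- *Several species on a ring.* The stationary measure [PEM] and the nested Bethe equations (see [AKSS]) are known. To our knowledge no transition formula of the above kind was known, even for $q=0$ with one second-class particle.

**What is new.** Theorem 1 extends (1) to the ring for all $M$ and $p$. Theorem 2 removes all matrices and recursions from the formula. Theorem 3, which links the two, evaluates inhomogeneous coloured six-vertex partition functions on a cylinder.

We take the Bethe ansatz and its pairwise cancellations from [TW], and the sum over the affine group from [LSW]. Nesting goes back to Yang [Y]. Exchange and orthogonality relations like those in Section 4 are familiar for weight functions without periodicity [RTV, BW].

The main difficulty is the initial condition. Our main new step, in Section 5, deduces it on the ring from the line by inclusion–exclusion over the walls of an alcove. The proofs use no outside results except standard facts about affine permutations.

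## 2. Results

### 2.1 The process with its currents

Let the ring have $L$ sites, and let $n_s$ be the number of labels $\ge s$. After discarding absent labels and renumbering, we may assume

$$L=n_0>n_1>\dots>n_M\ge1 .$$

Put $N=n_1$. Let $\mathcal X(n,m)$ be the set of strictly increasing maps $x:\mathbb Z\to\mathbb Z$ with $x_{i+n}=x_i+m$.

Extend the configuration periodically to $\mathbb Z$. Let $X^{(s)}\in\mathcal X(n_s,L)$ enumerate the sites with label $\ge s$. Choose these enumerations at time $0$, and let each $X_i^{(s)}$ move by nearest-neighbour steps thereafter. The increment of $\sum_{i=1}^{n_s}X_i^{(s)}$ is the total current of the species $\ge s$.

Write $X^{(s)}=x^{(1)}\circ\dots\circ x^{(s)}$ with $x^{(s)}\in\mathcal X(n_s,n_{s-1})$. Thus $x^{(s)}$ lists the ranks of the labels $\ge s$ among the labels $\ge s-1$. Put

$$\Omega_s=\prod_{s<s'\le M}\mathcal X(n_{s'},n_{s'-1}).$$

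Our Markov chain lives on $\Omega_0$. It records the ring configuration and all the currents. Summing over the enumerations of a configuration gives its ordinary transition probability.

Likewise, $\Omega_s$ is the state space for a ring of $n_s$ sites on which label $s$ plays the role of a hole. If $n_s\geq 2$, define a Markov operator $E_i$ on $\ell^1(\Omega_s)$ for each $i\in\mathbb Z/n_s$. It rearranges the labels at $i,i+1$ periodically, putting the larger on the right with probability $p$ and on the left with probability $q$. It does nothing if the labels are equal. These operators satisfy the well-known Hecke relations [ADHR]:

$$\begin{gathered}E_i^2=E_i,\qquad E_iE_j=E_jE_i\quad(j\not\equiv i\pm1),\\ E_iE_{i+1}E_i-pqE_i=E_{i+1}E_iE_{i+1}-pqE_{i+1}\quad(n_s\ge3).\end{gathered}\tag{2}$$

Write $\mathcal X=\mathcal X(N,L)$ and $V=\ell^1(\Omega_1)$. From now on $E_i$ acts on $V$, and $\mathbf E_k$ denotes the corresponding operator on $\ell^1(\Omega_0)=\ell^1(\mathcal X;V)$. With $e_i$ the $N$-periodic unit vector,

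$$((\mathbf E_k-1)F)(x)=\begin{cases}qF(x+e_i)-pF(x),&x_i=k,\ k+1\text{ empty},\\ pF(x-e_i)-qF(x),&x_i=k+1,\ k\text{ empty},\\ (E_i-1)F(x),&x_i=k,\ x_{i+1}=k+1,\\ 0,&k,\ k+1\text{ empty}.\end{cases}\tag{3}$$

The forward generator is $\mathcal H=\sum_{k\in\mathbb Z/L}(\mathbf E_k-1)$. For $x,y\in\mathcal X$, let $P_t(x,y)$ be the $(x,y)$ block of $e^{t\mathcal H}$. It is an operator on $V$ whose entries are the transition probabilities from positions $y$ to positions $x$.

### 2.2 Amplitudes

Let $W_n$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. It contains $S_n$, and $W_1$ is trivial. For $n\ge2$ it is the Coxeter group of type $\tilde A_{n-1}$, generated by the periodic transpositions $s_i=(i,i+1)$, $i\in\mathbb Z/n$. Its length function is

$$\ell(w)=\sum_{1\le i<j\le n}\bigl|\lfloor (w(j)-w(i))/n\rfloor\bigr|;$$

see [BB, §8.3]. Put

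$$f(a,b)=p+qab-b,\qquad u(a,b)=\frac{a-b}{f(a,b)},\qquad \lambda(a,b)=p\,u(a,b),$$

$$S(a,b)=u(a,b)-1=-\frac{f(b,a)}{f(a,b)},\qquad R_i(a,b)=u(a,b)E_i-1 .$$

Fix $r=p/4$. For $|a|,|b|\le r$ we have $|f|\ge p/2$, $|u|\le1$ and $\|R_i\|\le2$.

Extend $\xi_1,\dots,\xi_N$ periodically. Define $A_w(\xi)$ for $w\in W_N$ by

$$A_e=1,\qquad A_{ws_i}=R_i(\xi_{w(i+1)},\xi_{w(i)})A_w. \tag{4}$$

Section 3 shows that this is consistent. For $w\in S_N$ it is the Tracy–Widom recursion. If all $E_i=1$, then $A_w$ is the scalar

$$S_w(\xi)=\prod_{1\le i\le N,\ j>i,\ w(i)>w(j)}S(\xi_{w(i)},\xi_{w(j)}).$$

We use the same notation for other periods.

For $1\le j<N$, let $\tau_j\in W_N$ send $j$ to $j-N$, send $N$ to $2N$, and fix the rest of $\{1,\dots,N\}$. Put $Z_j=(\xi_j/\xi_N)^LA_{\tau_j}(\xi)$.

### 2.3 Main theorems

**Theorem 1.** For $x,y\in\mathcal X$ and $t\ge0$,

$$P_t(x,y)=\sum_{w\in W_N}\oint_{|\xi_j|=r}A_w(\xi)\prod_{j=1}^N\xi_j^{\,x_{w^{-1}(j)}-y_j-1}e^{t\varepsilon(\xi_j)}\,d\xi, \tag{5}$$

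and the series converges absolutely in operator norm. It can be summed to a formula with $N!$ terms:

$$P_t(x,y)=\sum_{\sigma\in S_N}\oint A_\sigma(\xi)\prod_{j=1}^{N-1}(1-Z_j)^{-1}\prod_{j=1}^N\xi_j^{\,x_{\sigma^{-1}(j)}-y_j-1}e^{t\varepsilon(\xi_j)}\,d\xi. \tag{6}$$

In (6), $\xi_N$ runs counterclockwise over $|\xi|=r/4$. Every other variable runs counterclockwise over $|\xi|=r/16$ and clockwise over $|\xi|=r$.

For an affine permutation $v$, a sequence $(a_k)$ of the same period, and integers $x,y$, define

$$K^v_{x,y}(\eta\mid a)=\frac{(p-qa_{v(x)})(1-a_y)}{f(\eta,a_{v(x)})(\eta-a_y)}\prod_{k\in\mathbb Z}\lambda(\eta,a_k)^{\mathbf 1[v^{-1}(k)<x]-\mathbf 1[k<y]}. \tag{7}$$

Only finitely many exponents are nonzero.

**Theorem 2.** Fix $0<r_1<\dots<r_M\le r$. The probability of going from $(y^{(1)},\dots,y^{(M)})$ to $(x^{(1)},\dots,x^{(M)})$ in time $t$ is

$$\begin{aligned}\sum_{w_1\in W_{n_1}}\cdots\sum_{w_M\in W_{n_M}}\oint\ &\prod_{s=1}^MS_{w_s}(\xi^{(s)})\ \prod_{j=1}^{N}(\xi_j^{(1)})^{z_j^{(1)}-y_j^{(1)}-1}e^{t\varepsilon(\xi_j^{(1)})}\\ &\times\prod_{s=2}^M\prod_{j=1}^{n_s}K^{w_{s-1}}_{z_j^{(s)},\,y_j^{(s)}}\bigl(\xi_j^{(s)}\mid\xi^{(s-1)}\bigr)\,d\xi .\end{aligned}\tag{8}$$

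Here $z^{(s)}=x^{(s)}\circ w_s^{-1}$, and the $n_s$ variables $\xi^{(s)}_j$ run over $|\xi|=r_s$. For each $w_1$, only finitely many terms of the inner sums are nonzero. The resulting sum over $w_1$ converges absolutely.

For $v\in W_L$, let $\mathbf A_v(a)$ be defined by (4), with the operators $\mathbf E_k$ and an $L$-periodic sequence $a$.

**Theorem 3.** Suppose that all $|a_k|<\rho\le r$. For $x,y\in\mathcal X$, the $(x,y)$ block of $\mathbf A_v(a)/S_v(a)$ equals

$$G^v(x,y):=\sum_{w\in W_N}\oint_{|\xi_j|=\rho}A_w(\xi)\prod_{j=1}^NK^v_{x_{w^{-1}(j)},\,y_j}(\xi_j\mid a)\,d\xi. \tag{9}$$

This sum has finitely many nonzero terms. In particular, $G^e(x,y)=\delta_{x,y}\mathrm{Id}_V$.

## 3. Local algebra

For completeness we check the last relation in (2); the others are immediate. Merging labels commutes with the $E_i$, so it suffices to consider arrangements $\pi$ of $1,2,3$. Let $\mu$ be the measure $p^{3-\mathrm{inv}}q^{\mathrm{inv}}$ on these arrangements. Then

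$$(E_1E_2E_1-pqE_1)\pi=\mu .$$

Indeed, both sides are fixed by $E_1$, so they are determined by their marginals on the third letter. For each value of $\pi_3$, both marginals are $(q^2,pq,p^2)$. Reversing positions and labels fixes $\mu$ and interchanges $E_1$ and $E_2$, which gives (2).

We need two scalar identities. First,

$$1-\lambda(\eta,a)=\frac{(p-qa)(1-\eta)}{f(\eta,a)},\qquad\text{so}\quad f(a,a)=(p-qa)(1-a). \tag{10}$$

Second, for $u_1=u(a,b)$, $u_2=u(b,c)$ and $u_3=u(a,c)$,

$$u_3(1-pq\,u_1u_2)=u_1+u_2-u_1u_2. \tag{11}$$

To check (11), multiply by $f(a,b)f(b,c)$. The right side becomes $(a-c)f(b,b)$, and the bracket on the left becomes $f(a,c)f(b,b)$.

The operator $R_i(a,b)$ equals $S(a,b)$ on the range of $E_i$ and $-1$ on its kernel. Hence $R_i(a,b)R_i(b,a)=1$. For $N\geq3$, expanding and using (2) gives

$$\begin{aligned}&R_i(a,b)R_{i+1}(a,c)R_i(b,c)-R_{i+1}(b,c)R_i(a,c)R_{i+1}(a,b)\\&\qquad=(u_1+u_2-u_1u_2-u_3+pq\,u_1u_2u_3)(E_i-E_{i+1})=0 .\end{aligned}$$

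Nonadjacent $R_i$ commute. Thus (4) respects the Coxeter relations, and $A_w$ is well defined. It is holomorphic near the closed polydisc of radius $r$, on which $\|A_w\|\le2^{\ell(w)}$. Induction on $\ell(\sigma)$ gives

$$A_{w\sigma}(\xi)=A_\sigma(\xi\circ w)A_w(\xi)\qquad(w,\sigma\in W_N). \tag{12}$$

**Lemma 4 (pair cancellation).** Let

$$D(\alpha,\beta)=D_0(\alpha,\beta)(1-E_i)+D_1(\alpha,\beta)f(\alpha,\beta)E_i,$$

where $D_0,D_1$ are symmetric scalar functions. For $\alpha=\xi_{w(i)}$ and $\beta=\xi_{w(i+1)}$,

$$D(\alpha,\beta)A_w+D(\beta,\alpha)A_{ws_i}=0 .$$

*Proof.* By (4), $A_{ws_i}=-\bigl[(1-E_i)+\tfrac{f(\alpha,\beta)}{f(\beta,\alpha)}E_i\bigr]A_w$. Substitute and use $E_i^2=E_i$. ∎

In (5) and (9), the $j$-th factor is unchanged by $j\mapsto j+N$. When pairing $w$ with $ws_i$, we may therefore take $j=w(l)$, with $l$ ranging over $N$ consecutive integers that include $i$ and $i+1$.

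## 4. The exchange relation and the line

In this section we also use (9) in the *line setting*. There:

- the positions are $x_1<\dots<x_N$, and the sum is over $S_N$;
- only $E_1,\dots,E_{N-1}$ are given;
- $(a_k)$ is any sequence with $|a_k|<\rho$;
- $v$ is a finitely supported permutation of $\mathbb Z$, and $s_k$ is a single transposition;
- $\mathbf E_k$ is defined by (3).

In either setting put

$$\Lambda_x^v(\eta)=\prod_k\lambda(\eta,a_k)^{\mathbf 1[v^{-1}(k)<x]-\mathbf 1[k<1]},$$

so that $\Lambda^v_{x+1}=\lambda(\eta,a_{v(x)})\Lambda_x^v$. Define

$$\varphi_x^v=\frac{(p-qa_{v(x)})\Lambda_x^v}{f(\eta,a_{v(x)})}=\frac{\Lambda_x^v-\Lambda_{x+1}^v}{1-\eta},\qquad \psi_y^v=\frac{1-a_{v(y)}}{(\eta-a_{v(y)})\Lambda_y^v}.$$

The two expressions for $\varphi$ agree by (10), and $K^v_{x,y}=\varphi_x^v\psi_y^e$.

By (7), $K^v_{x,y}$ is holomorphic on $|\eta|\le r$ whenever $v^{-1}(k)<x$ for all $k\le y$. In particular, this holds if $x-y>d_v:=\max_k(v^{-1}(k)-k)$. A nonzero term of (9) therefore has $x_{w^{-1}(j)}\le y_j+d_v$ for every $j$. Since $\sum_{j=1}^Nx_{w^{-1}(j)}$ is independent of $w$, there are only finitely many such terms.

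We also have

$$\oint\varphi_x^e\psi_y^e\,d\eta=\delta_{x,y}. \tag{13}$$

For $x>y$ the integrand is holomorphic inside the contour. For $x=y$ its only pole inside has residue $1$, by (10). For $x<y$ all its poles are inside, and it is $O(\eta^{-2})$ at infinity.

**Lemma 5 (exchange relation).** In both settings,

$$G^{vs_k}=\bigl(1+\gamma(\mathbf E_k-1)\bigr)G^v,\qquad \gamma=u(a_{v(k)},a_{v(k+1)}).$$

*Proof.* In this proof write $a=a_{v(k)}$ and $b=a_{v(k+1)}$. Omit the superscript $v$, and use a prime for $vs_k$.

Only $\Lambda_{k+1}$ changes, together with its translates in the ring setting. Identity (11), applied to $(\eta,a,b)$, gives

$$\lambda(\eta,b)-\lambda(\eta,a)=\gamma\bigl[p-\lambda(\eta,a)+q\lambda(\eta,a)\lambda(\eta,b)\bigr].$$

Multiplying by $\Lambda_k/(1-\eta)$, we obtain

$$\varphi'_k=\varphi_k+\gamma(q\varphi_{k+1}-p\varphi_k),\qquad \varphi'_{k+1}=\varphi_{k+1}+\gamma(p\varphi_k-q\varphi_{k+1}).$$

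On the ring the same holds at all translates of $k$. The other $\varphi_x$ are unchanged. Comparison with (3) proves the lemma when $x$ occupies at most one of $k,k+1$.

Suppose that $x_i=k$ and $x_{i+1}=k+1$. In the difference of the two sides, the $w$-term contains

$$\varphi'_k(\alpha)\varphi'_{k+1}(\beta)-\bigl(1+\gamma(E_i-1)\bigr)\varphi_k(\alpha)\varphi_{k+1}(\beta),$$

with $\alpha=\xi_{w(i)}$ and $\beta=\xi_{w(i+1)}$. Up to a symmetric scalar factor, this is

$$f(\alpha,a)(\beta-b)-\bigl(1+\gamma(E_i-1)\bigr)f(\alpha,b)(\beta-a).$$

On the range of $E_i$ it equals $(a-b)f(\alpha,\beta)$. On the kernel it equals

$$\gamma\bigl[f(a,b)(p+q\alpha\beta)+qb\,\alpha\beta-qab(\alpha+\beta)-a(p-b)\bigr],$$

which is symmetric. By Lemma 4, the terms $w$ and $ws_i$ cancel. ∎

**Lemma 6.** In the line setting, $G^e(x,y)=\delta_{x,y}\mathrm{Id}_V$ for every sequence $(a_k)$.

*Proof.* We use induction on $N$ and, for fixed $N$, on $y_1-x_1$. The case $N=1$ is (13).

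A nonzero term has $x_{w^{-1}(1)}\le y_1$. If $y_1<x_1$ there is none. If $y_1=x_1$, only permutations fixing $1$ contribute. Their amplitudes do not involve $\xi_1$, so (13) reduces the claim to $N-1$ particles.

Now suppose $y_1>x_1$. Put $k=y_1-1$, $y^-=y-e_1$, $a=a_k$, $b=a_{k+1}$ and $\gamma=u(a,b)$. Assume first that $a\ne b$. Then

$$\psi_k^e=(1-p\gamma)\psi_k^{s_k}+p\gamma\,\psi_{k+1}^{s_k}. \tag{14}$$

Indeed, after clearing denominators this says

$$(1-a)(\eta-b)=(1-p\gamma)(1-b)(\eta-a)+\gamma(1-a)f(\eta,b).$$

Both sides are affine in $\eta$. They agree at $\eta=a$, and by (10) also at $\eta=b$.

Let $G'$ denote $G^e$ for the sequence with $a_k$ and $a_{k+1}$ interchanged. Its kernels are $\varphi^{s_k}_x\psi^{s_k}_y$. We have $\psi^e_{y_j}=\psi^{s_k}_{y_j}$ for $j\ge2$, so (14) and Lemma 5 give

$$(1-p\gamma)G'(x,y^-)+p\gamma\,G'(x,y)=\bigl[(1+\gamma(\mathbf E_k-1))G^e\bigr](x,y^-). \tag{15}$$

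By (3), equation (15) also holds when $G'$ and $G^e$ are replaced by the identity kernel.

Since $x_1\le k$, the right side of (15) involves only entries $G^e(x',y^-)$ with $x'_1\ge x_1$. The induction hypothesis thus applies to every entry in (15) except $G'(x,y)$. As $p\gamma\ne0$, we conclude that $G'(x,y)=\delta_{x,y}\mathrm{Id}_V$. The sequence was arbitrary, and continuity removes the assumption $a\ne b$. ∎

## 5. From the line to the ring

**Proposition 7.** On the ring, $G^e(x,y)=\delta_{x,y}\mathrm{Id}_V$ for $x,y\in\mathcal X$.

For $N=1$ this is (13), so assume $N\ge2$.

### 5.1 An action of the affine group

Let $\mathcal Z\cong\mathbb Z^N$ be the set of all integer sequences with $z_{i+N}=z_i+L$. Put $\deg z=z_1+\dots+z_N$, so that $\deg(z\circ w)=\deg z$. Let $\mathcal U$ be the space of functions $\mathcal Z\to V$ that vanish in all sufficiently high degrees.

For an operator-valued function $h$, holomorphic near the closed polydisc of radius $r$, define

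$$[h](x,y)=\oint h(\xi)\prod_{j=1}^NK^e_{x_j,y_j}(\xi_j\mid a)\,d\xi\qquad(x,y\in\mathcal Z).$$

This vanishes unless $x_j\le y_j$ for all $j$, and $[h](x,x)=h(a_{x_1},\dots,a_{x_N})$. Thus $[h]$ acts on $\mathcal U$, with a finite sum at each point.

We claim that $[h][g]=[hg]$. By Taylor expansion it suffices to treat scalar functions of one variable. The ratio $\varphi^e_{z+1}/\varphi^e_z$ is $\eta-a_z$ times a nonvanishing holomorphic function. Repeated division therefore gives, for $x\le y$,

$$h\varphi^e_x=\sum_{z=x}^yc_z\varphi^e_z+h_1\varphi^e_{y+1}$$

with $h_1$ holomorphic. Integrating against $\psi^e_z$ gives $c_z=[h](x,z)$, by (13). Integrating against $g\psi^e_y$ then proves the claim.

Define

$$(T_wF)(x)=\sum_y[A_w](x\circ w^{-1},y)\,F(y).$$

Relabelling the integration variables and using periodicity gives

$$[h](x\circ w,y\circ w)=[\,\xi\mapsto h(\xi\circ w)\,](x,y).$$

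Together with multiplicativity and (12), this yields

$$T_\sigma T_w=T_{w\sigma}. \tag{16}$$

The kernel $G^e$ is the restriction of $\sum_wT_w$ to $\mathcal X\times\mathcal X$.

### 5.2 Finite parabolic subgroups

Put $I=\mathbb Z/N$. For $J\subseteq I$, let $W_J=\langle s_i:i\in J\rangle$. Let $\chi_J$ be the indicator of

$$\{z:z_i<z_{i+1}\text{ for all }i\in J\}.$$

Thus $\chi_I$ is the indicator of $\mathcal X$.

Join the integers $i$ and $i+1$ whenever $i\bmod N\in J$, and call the resulting intervals *$J$-blocks*. If $J\ne I$, the blocks are finite, and $W_J$ is the finite group of periodic permutations within blocks.

**Lemma 8.** Let $J\ne I$, and let $F\in\mathcal U$ be fixed by $T_\sigma$ for all $\sigma\in W_J$. Then

$$\sum_{\sigma\in W_J}T_\sigma\chi_JF=F .$$

*Proof.* Put $F'=\sum_{\sigma\in W_J}T_\sigma\chi_JF-F$. By (16), $F'$ is $W_J$-invariant.

Choose $N$ consecutive indices forming a union of blocks. By (12), the kernel of $\sum_{\sigma\in W_J}T_\sigma$ is a product of line kernels, one for each of these blocks. Lemma 6 shows that it is the identity between points where $\chi_J=1$. Hence $\chi_JF'=0$.

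Suppose $F'\ne0$, and consider the largest degree in which it is nonzero. For $x$ of that degree and $i\in J$, invariance reads

$$F'(x)=R_i(a_{x_i},a_{x_{i+1}})\,F'(x\circ s_i).$$

By sorting, we find such an $x$ with $F'(x)\ne0$ that is weakly increasing in each block. Since $\chi_JF'=0$, we have $x_i=x_{i+1}$ for some $i\in J$. But $R_i(a,a)=-1$, so $F'(x)=-F'(x)$, a contradiction. ∎

### 5.3 Inclusion–exclusion over the walls

**Lemma 9.** Let $F\in\mathcal U$ be fixed by all $T_w$, and let $x\in\mathcal X$. Then

$$\sum_{w\in W_N}(T_w\chi_IF)(x)=F(x).$$

*Proof.* Choose $d\ge0$ such that $F$ vanishes in degrees above $\deg x+d$. Write $z^w=x\circ w^{-1}$. Call $w$ *$J$-admissible* if

$$z_i^w-z_j^w\le d\quad\text{for all }i<j\text{ in the same }J\text{-block}.$$

If $w$ is not $J$-admissible, then $(T_w\chi_JF)(x)=0$. Indeed, any point $y$ contributing to this value has $\chi_J(y)=1$ and $0\le y_i-z_i^w\le d$ for all $i$. For $i<j$ in one block, this forces

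$$z_i^w\le y_i<y_j\le z_j^w+d .$$

Let $\mathcal D$ be the set of $I$-admissible elements:

$$\mathcal D=\{w:z_i^w-z_j^w\le d\text{ for all integers }i<j\}.$$

It contains $e$. It is finite, because the $N$ gaps $z^w_{i+1}-z^w_i$ are at least $-d$ and sum to $L$, the degree is fixed, and $z^w$ determines $w$.

We claim that for every $J\subseteq I$,

$$\sum_{w\in\mathcal D}(T_w\chi_JF)(x)=F(x)\sum_{w\in\mathcal D}\chi_J(z^w). \tag{17}$$

First let $J\ne I$, and fix a coset $C=W_Jw_0$. The sequences $z^w$, $w\in C$, differ by permutations within blocks. The condition

$$z_i^w-z_j^w\le d\quad\text{for all }i<j\text{ in different }J\text{-blocks}$$

therefore holds for all $w\in C$ or for none. If it holds for none, then $C$ misses $\mathcal D$ and contributes to neither side of (17).

If it holds for all, then $C\cap\mathcal D$ is exactly the set of $J$-admissible elements of $C$. By (16) and Lemma 8, the contribution of $C$ to the left side is

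$$\sum_{w\in C}(T_w\chi_JF)(x)=\Bigl(T_{w_0}\sum_{\sigma\in W_J}T_\sigma\chi_JF\Bigr)(x)=F(x).$$

The entries of $x$ are distinct, so exactly one $w\in C$ has $\chi_J(z^w)=1$. That element is $J$-admissible. The contribution of $C$ to the right side is therefore also $F(x)$. This proves (17) for $J\ne I$.

No $z\in\mathcal Z$ has all its gaps $\le0$, since they sum to $L>0$. Hence

$$\sum_{J\subseteq I}(-1)^{|J|}\chi_J=\prod_{i\in I}(1-\chi_{\{i\}})=0 .$$

This is the Brianchon–Gram relation for a simplex. Both sides of (17) are linear in $\chi_J$, so (17) also holds for $J=I$.

For $J=I$, the left side of (17) is the full sum in the lemma. The right side is $F(x)$, because $z^w$ is increasing only for $w=e$. ∎

*Proof of Proposition 7.* Fix $y\in\mathcal X$ and $\omega\in V$, and put $F=\sum_wT_w(\delta_y\omega)$. As in Section 4, this sum is finite at each point of $\mathcal Z$. It vanishes in degrees above $\deg y$, and it is invariant by (16). Its restriction to $\mathcal X$ is $G^e(\cdot,y)\omega$. Lemma 9 therefore gives

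$$G^eG^e=G^e$$

as kernels on $\mathcal X$.

A nonzero term of $G^e(x,y)$ has $x\circ w^{-1}\le y$ coordinatewise. If $\deg x\ge\deg y$, this forces $x\circ w^{-1}=y$, and hence $w=e$ and $x=y$. So $G^e=1+Q$, where $Q(x,y)=0$ unless $\deg x<\deg y$.

Idempotence says that $Q=-Q^2$. Induction on $\deg y-\deg x$ gives $Q=0$. ∎

## 6. Proofs of the theorems

### Theorem 3

Checking on the range and kernel of $\mathbf E_k$ gives

$$u(b,a)\mathbf E_k-1=S(b,a)\bigl(1+u(a,b)(\mathbf E_k-1)\bigr).$$

Thus $\mathbf A_v/S_v$ satisfies the recursion of Lemma 5. It agrees with $G^v$ at $v=e$ by Proposition 7, and hence for all $v$. Finiteness was shown in Section 4. ∎

The factors $1+u(a,b)(\mathbf E_k-1)$ are coloured stochastic six-vertex $R$-matrices. This is the cylinder interpretation mentioned in the introduction.

### Theorem 1

*Convergence.* Allow any $x\in\mathcal Z$ and complex $t$ with $|t|\le T$. Write

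$$w^{-1}(j)=\sigma^{-1}(j)+Nk_j,\qquad \sigma\in S_N,\quad \sum_{j=1}^Nk_j=0,$$

and put $\kappa=\max_jk_j\ge0$. Then $|k_j|\le N\kappa$. So $\ell(w)=O(1+\kappa)$, and at most $N!(2N\kappa+1)^N$ elements have a given $\kappa$.

In the $w$-term of (5), choose $j$ with $k_j=\kappa$ and shrink its contour to radius $r/(1+\kappa)$. The exponent of $\xi_j$ is $L\kappa+O(1)$. The sum of all the exponents is independent of $w$, and the exponential factors are at most $e^{O(1+\kappa)}$. Since $\|A_w\|\le2^{\ell(w)}$, the term has norm at most

$$C^{1+\kappa}(1+\kappa)^{-L\kappa}. \tag{18}$$

Here $C$ depends on $p,N,T,x_1,\dots,x_N,y_1,\dots,y_N$, but not on $L$. The right side $U_t(x)$ of (5) therefore converges absolutely and is entire in $t$.

*The forward equation.* Termwise differentiation gives

$$\partial_tU_t(x)=\sum_{i=1}^N\bigl[qU_t(x+e_i)+pU_t(x-e_{i+1})-U_t(x)\bigr]. \tag{19}$$

If $x_{i+1}=x_i+1$, then

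$$qU_t(x+e_i)+pU_t(x-e_{i+1})=E_iU_t(x). \tag{20}$$

To see this, subtract the right side from the left. Relative to the monomial at $x-e_{i+1}$, the $w$-term acquires the factor

$$p+q\alpha\beta-\beta E_i=(p+q\alpha\beta)(1-E_i)+f(\alpha,\beta)E_i,$$

where $\alpha=\xi_{w(i)}$ and $\beta=\xi_{w(i+1)}$. That monomial is the same for $w$ and $ws_i$, so Lemma 4 proves (20).

Equations (3), (19) and (20) show that $\partial_tU_t=\mathcal HU_t$ on $\mathcal X$.

*The initial condition.* If all $a_k=0$, then $K^e_{x,y}(\eta)=\eta^{x-y-1}$. Proposition 7 therefore gives $U_0=\delta_y\mathrm{Id}_V$ on $\mathcal X$.

Each row of $\mathcal H$ has finitely many nonzero blocks, so the $n$-th derivative of $U_t(x)$ at $t=0$ is $\mathcal H^n(x,y)$. Since $U_t(x)$ is entire, it equals $P_t(x,y)$. This proves (5).

*Summation.* Every $w$ is uniquely of the form $\tau_1^{k_1}\cdots\tau_{N-1}^{k_{N-1}}\sigma$. The $\tau_j$ commute, and $\xi\circ\tau_j=\xi$. By (12), the $Z_j$ commute, and the $w$-integrand of (5) is the $\sigma$-integrand multiplied on the right by $\prod_{j<N}Z_j^{k_j}$.

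Move $\xi_N$ to radius $r/4$. For $j<N$, move $\xi_j$ to radius $r/16$ if $k_j\ge0$, and leave it at radius $r$ otherwise. Since $\ell(\tau_j^{\pm1})=2N-2$, we have

$$\|Z_j\|\le4^{N-1-L}<1\ \text{ on the inner circle},\qquad \|Z_j^{-1}\|\le4^{N-1-L}<1\ \text{ on the outer circle}.$$

The sums over $k_j\ge0$ and $k_j<0$ converge uniformly to $(1-Z_j)^{-1}$ and $-(1-Z_j)^{-1}$, respectively. This gives (6). ∎

### Theorem 2

Shrink the contours in (5) to radius $r_1$. Apply Theorem 3 to $A_{w_1}(\xi^{(1)})$, with $(L,N)$ replaced by $(n_1,n_2)$ and with $\rho=r_2$. Then apply it to $A_{w_2}(\xi^{(2)})$, and continue. The last space $\Omega_M$ is a point, so the last amplitude is $S_{w_M}$. The result is (8).

Suppose that the $K$-factor with first argument $\xi_j^{(s)}$ is holomorphic in that variable inside its contour. Since $r_s<r_{s+1}$ for $s<M$, so is the whole integrand, and the term vanishes. The criterion of Section 4 thus leaves finitely many $w_s$ for each $w_{s-1}$. Absolute convergence in $w_1$ follows from (18). ∎

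## 7. Special cases

**One species.** For $M=1$ we have $A_w=S_w$, and (5) is the ASEP transition formula of [LSW].

**The line.** Fix the positions $x_1<\dots<x_N$ and $y_1<\dots<y_N$. For $s\geq2$, take the ranks $x^{(s)}_j,y^{(s)}_j$, $1\le j\le n_s$, in $\{1,\dots,n_{s-1}\}$. Let $L\to\infty$.

The ring and line processes can be coupled until the distance between the extreme particles reaches $L-1$. Their transition probabilities therefore have the same limit. By (18), the total contribution of $w\notin S_N$ tends to zero. We recover the Tracy–Widom formula (1).

The inner sums in (8) also reduce. If $w_{s-1}\in S_{n_{s-1}}$ and $w_s\notin S_{n_s}$, then $z_j^{(s)}>n_{s-1}\ge y_j^{(s)}$ for some $j$. The corresponding $K$-factor is holomorphic, and the term vanishes. Hence:

**Corollary 10.** On $\mathbb Z$, formula (8) holds with each $W_{n_s}$ replaced by $S_{n_s}$.

**One second-class particle.** Let $M=2$, $n_2=N-1$ and $0<q<1$. Identify $\Omega_1$ with $\mathbb Z$ by following the rank of the second-class particle among all the particles. In this case one auxiliary integral suffices.

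**Corollary 11.** For initial rank $l$, final rank $m$, any $w\in W_N$, and $|\xi_j|<r$,

$$A_w(\xi)_{m,l}=S_w(\xi)\Bigl(\frac qp\Bigr)^{m-l}\oint_{|\eta|=r}\frac{(1-\xi_{w(m)})(p-q\xi_l)}{f(\eta,\xi_{w(m)})(\eta-\xi_l)}\prod_{k\in\mathbb Z}\lambda(\eta,\xi_k)^{\mathbf 1[w^{-1}(k)<m]-\mathbf 1[k<l]}\,d\eta .$$

*Proof.* The $E_i$ move the rank as a single particle with $p$ and $q$ interchanged. Apply Theorem 3 to that one-particle system, with $a_k=q\xi_k/p$ and integration variable $q\eta/p$. Interchanging $p,q$ and rescaling in this way preserves $u$, and multiplies both $f$ and $\lambda$ by $q/p$. The exponents in the product sum to $m-l$. Substitution in (7) gives the formula. ∎

For example, take $l=1$ and $w\in S_N$ with $w^{-1}(1)>m\geq1$. The only pole is at $\eta=\xi_1$, and

$$\frac{A_w(\xi)_{m,1}}{S_w(\xi)}=\bigl(p-qS(\xi_1,\xi_{w(m)})\bigr)\prod_{i=1}^{m-1}q\bigl(1+S(\xi_1,\xi_{w(i)})\bigr).$$

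This is the formula in [TW, §III.C.2], where the initial ranks $1$ and $2$ are treated on the line. Corollary 11 covers every initial rank, on both the line and the ring.
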